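\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sg}{\bar{\mathfrak{g}}}
\newcommand{\sh}{\bar{\mathfrak{h}}}
\newcommand{\sn}{\bar{\mathfrak{n}}}
\newcommand{\sbo}{\bar{\mathfrak{b}}}
\newcommand{\srho}{\bar{\rho}}
\newcommand{\lam}{\lambda}
\newcommand{\slam}{\bar{\lambda}}
\newcommand{\che}{^{\vee}}
\newcommand{\Wg}{\mathscr{W}_k(\sg)}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cen}{\mathcal{Z}(\sg)}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Dg}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Hom}{Hom}
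\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Quantum reduction of induced modules]{Quantum reduction of induced modules and a short proof of Arakawa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arakawa's theorem that, at every complex level, the ``$-$'' Drinfeld--Sokolov reduction is exact on the affine category $\BGG$ and takes each simple module to a simple module or to zero. One filtration computes the reduction of the module induced from an arbitrary module over the finite-dimensional Lie algebra. The theorem follows by linear duality and induction on the energy. We also deduce Arakawa's theorem on the ``$+$'' reduction, without Kazhdan--Lusztig theory.
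\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the theorem by which T.~Arakawa \cite{A07} settled the conjecture of E.~Frenkel, V.~Kac and M.~Wakimoto \cite{FKW} on the ``$-$'' reduction and found the irreducible highest weight characters of the principal $\mathscr W$-algebras.

Fix a complex simple Lie algebra $\sg=\sn_-\oplus\sh\oplus\sn_+$, and write $\g=\sg[t,t^{-1}]\oplus\C K\oplus\C\Dg$ for its affinization. For $k\in\C$ we have the category $\BGG_k$ of $\g$ at level $k$, with Verma modules $M(\lam)$ and simple modules $L(\lam)$, and the $\mathscr W$-algebra $\Wg$ of B.~Feigin and E.~Frenkel \cite{FF}. The two quantized Drinfeld--Sokolov reductions attach $\Wg$-modules $H^i_\pm(M)$ to each $M\in\BGG_k$.

Write $\slam$ for the restriction of $\lam$ to $\sh$, and $\gamma_{\slam}$ for the central character of the Verma module $\bar M(\slam)$ of $\sg$. The weight $\slam$ is \emph{anti-dominant} if $\bar M(\slam)$ is simple. Each central character $\gamma$ labels a simple graded $\Wg$-module $\bL(\gamma)$. We denote the contragredient duality by $D$, and the longest element of the Weyl group of $\sg$ by $w_0$.

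\begin{MainTh}[Arakawa \cite{A07}]\label{Main1}
The following hold for every $k\in\C$.
\begin{enumerate}
\item[(i)] \textup{(Theorem \ref{Th:vanishing})} $H^i_-(M)=0$ for all $M\in\BGG_k$ and $i\ne0$.
\item[(ii)] \textup{(Theorem \ref{Th:simple})} Let $\lam$ have level $k$. If $\slam$ is anti-dominant, then
\[
H^0_-(L(\lam))\cong D(\bL(\gamma_{\slam}))\cong\bL(\gamma_{-w_0\slam}).
\]
If it is not, then $H^0_-(L(\lam))=0$.
\end{enumerate}
\end{MainTh}

The proof in \cite{A07} builds on \cite{A04} and on a theory of filtered current algebras. It uses projective and injective objects of truncated categories, and an estimate of the degrees in which cohomology can occur. Its hardest step, which takes up Section~8 there, is the reduction of dual Verma modules. A second proof is due to S.~Raskin \cite{Ras} for (i), and to G.~Dhillon and S.~Raskin \cite{DR} for (ii) at non-critical level. It rests on categorical actions of loop groups and the affine Skryabin theorem.

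Our proof needs none of these. The idea is to work outside $\BGG_k$, with the modules $\Ind E$ and $\Coind E$ induced and coinduced from an \emph{arbitrary} $\sg$-module $E$. A form of the filtration that computes $\Wg$ itself shows that the reduction of $\Ind E$ is generated by its component of lowest energy, whatever $E$ is. Now the degreewise \emph{full} dual of $\Coind E$ is again an induced module, though usually not a weight module. So the coinduced case, which includes the dual Verma modules, follows in a few lines. The two maps $\Ind M_0\to M\to\Coind M_0$, where $M_0$ is the lowest component of $M$, then give both (i) and (ii).

The second main result of \cite{A07} can be deduced from the first by a calculation in $\mathfrak{sl}_2$. Here $h\che$ is the dual Coxeter number of $\sg$ and $\srho\che$ is half the sum of its positive coroots.

\begin{MainTh}[Arakawa \cite{A04,A07}]\label{Main2}
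Let $\lam$ be a weight of level $k$ such that
\begin{align}\label{eq:cond}
\langle\lam,(-\beta+n\delta)\che\rangle\notin\Z
\quad\text{for all positive roots $\beta$ of $\sg$ and }1\le n\le\height\beta .
\end{align}
\begin{enumerate}
\item[(i)] If the weights of $M\in\BGG_k$ are congruent to $\lam$ modulo the root lattice of $\g$, then $H^i_+(M)=0$ for $i\neq0$. This applies to the whole block of $\lam$.
\item[(ii)] $H^0_+(L(\lam))\cong\bL(\gamma_{\slam-(k+h\che)\srho\che})$.
\end{enumerate}
\end{MainTh}

In \cite{A07} the level is assumed non-critical here, and (ii) is derived from the Kazhdan--Lusztig type character formula of Kashiwara and Tanisaki. We need neither the assumption nor the formula.

Apart from textbook facts on category $\BGG$ and vertex algebras, we quote only two classical statements about $\sg$ (Theorem \ref{Th:Kostant}) and the standard description of the generators of $\Wg$ (Section \ref{sub:gen}). No result of \cite{A04,A07,Ras,DR} is assumed.

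Several ideas are borrowed. The splitting of the BRST complex goes back to J.~de Boer and T.~Tjin \cite{dBT}; see also \cite{FB,KW}. It was applied to Verma modules in \cite{A04}, and certain induced Whittaker modules are treated in \cite{Ras,DR}. Proving simplicity by placing a module between a standard and a costandard one is the strategy of \cite{A07,A11}. A dual complex also appears in \cite[Section 8.2]{A07}, but it is formed weight by weight, and that dual does not commute with cohomology. Finally, the principle that the two reductions differ by a twisting functor is found in \cite{FG,Dh}. Section \ref{sec:plus} is an elementary instance of it.

Section \ref{sec:finite} recalls the finite-dimensional reduction, and Section \ref{sec:W} sets up $\Wg$, the reduction functors and duality. Section \ref{sec:ind} contains the main computation. The two Main Theorems are proved in Sections \ref{sec:minus} and \ref{sec:plus}.

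\medskip
\noindent\emph{Notation.} Vector spaces are complex, and $V^*$ always means the full dual. Brackets and symmetric algebras $S(V)$ are taken in the super sense. We say \emph{degree} for the cohomological grading, written as an upper index, and \emph{energy} for the grading of a module written as a lower index.

\section{The Finite-Dimensional Reduction}\label{sec:finite}

\subsection{Conventions}
Let $(\cdot|\cdot)$ be the normalized invariant form of $\sg$, by which we identify $\sh$ with $\sh^*$. Let $\sg=\bigoplus_j\sg_j$ be the grading by $\ad\srho\che$, and fix a principal nilpotent element $f\in\sg_{-1}$. With $\sbo_-=\sh\oplus\sn_-$, the sequence
\begin{align}\label{eq:gf}
0\longrightarrow\sg^f\longrightarrow\sbo_-\xrightarrow{\ \ad f\ }\sn_-\longrightarrow0
\end{align}
is exact. Let $x\mapsto x^t$ be a Chevalley anti-involution fixing $\sh$ pointwise. Choose root vectors with $J_\alpha^t=J_{-\alpha}$ and $(J_\alpha|J_{-\alpha})=1$, and let $c_{\alpha\beta}^{\gamma}$ be the structure constants of $\sn_+$. Put
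\[
\theta(x)=-(-1)^jx,\qquad x^\sharp=\theta(x)^t\qquad(x\in\sg_j).
\]
Thus $\theta$ is an anti-involution, and $\sharp$ is an involution equal to $-1$ on $\sh$. The twist of a $\sg$-module $E$ by $\sharp$ is written $E^\sharp$. Recall that the center $\Cen$ of $U(\sg)$ is fixed pointwise by $u\mapsto u^t$. It acts on a lowest weight module of lowest weight $\nu$ by $\gamma_{w_0\nu}=\gamma_{\nu-2\srho}$, where $2\srho$ is the sum of the positive roots.

Let $\overline{\mathcal Cl}$ be the Clifford algebra on odd generators $\psi_x$, linear in $x\in\sn_+\oplus\sn_-$, with $[\psi_x,\psi_y]=(x|y)$. For $x\in\sn_\pm$ the degree of $\psi_x$ is $\mp1$. Write $\psi_\alpha=\psi_{J_\alpha}$. The element
\[
\bar Q=\sum_{\alpha>0}J_\alpha\psi_{-\alpha}
-\frac12\sum_{\alpha,\beta,\gamma>0}c_{\alpha\beta}^{\gamma}\psi_{-\alpha}\psi_{-\beta}\psi_\gamma+\psi_f
\]
of $\bar C=U(\sg)\otimes\overline{\mathcal Cl}$ has square zero. For a $\sg$-module $E$, the $\bar C$-module $\bar C(E)=E\otimes\bigwedge\sn_+$ with the differential $\bar Q$ is a Chevalley complex. Its cohomology is
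\[
\bar H^i(E)=H_{-i}(\sn_+,E\otimes\C_\chi),\qquad\chi=(f|\cdot).
\]
In particular $\bar H^0(E^\sharp)$ is the space of coinvariants of $E$ for a non-degenerate character of $\sn_-$.

\subsection{Whittaker Coinvariants}
Let $\BGG(\sg)$ be the category $\BGG$ of $\sg$, and $\bar L(\slam)$ the simple quotient of $\bar M(\slam)$.

\begin{Th}[B.~Kostant, S.~Sternberg]\label{Th:Kostant}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(\cite{Kos,KS})} The map $z\mapsto z\otimes1$ identifies $\Cen$ with $H^0(\bar C,\ad\bar Q)$.
\item[(ii)] \textup{(\cite{Kos}; see also \cite{Bac})} The functor $E\mapsto\bar H^0(E^\sharp)$ is exact on $\BGG(\sg)$.
\end{enumerate}
\end{Th}

We recall the usual proof of two consequences (cf.\ \cite[Section 2.5]{A07}).

\begin{Co}\label{Co:finite}\leavevmode
\begin{enumerate}
\item[(i)] If $E$ is a union of submodules in $\BGG(\sg)$, then $\bar H^i(E^\sharp)=0$ for $i\ne0$.
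\item[(ii)] $\dim\bar H^0(\bar L(\slam)^\sharp)$ is $1$ if $\slam$ is anti-dominant and $0$ otherwise.
\end{enumerate}
\end{Co}

\begin{proof}
(i) Homology commutes with direct limits, so let $E\in\BGG(\sg)$. Projective objects of $\BGG(\sg)$ have Verma flags and hence are free over $U(\sn_-)$. A projective resolution of $E$ therefore computes $\bar H^\bullet(E^\sharp)$, and Theorem \ref{Th:Kostant} (ii) applies.

(ii) A Verma module is free of rank one over $U(\sn_-)$, so its coinvariants have dimension one. If $\bar M(\slam)$ is not simple, it properly contains another Verma module. By exactness the quotient has no coinvariants, and neither has $\bar L(\slam)$.
\end{proof}

\section{$\mathscr W$-Algebras and the Reduction Functors}\label{sec:W}

\subsection{The BRST Complex}
Let $\F$ be the Fock module of the Clifford algebra $[\psi_x(m),\psi_y(n)]=(x|y)\delta_{m+n,0}$ whose vacuum is killed by $\psi_\alpha(n)$ for $\alpha+n\delta>0$. Let $V_k(\sg)$ be the universal affine vertex algebra. The vertex superalgebra $C=V_k(\sg)\otimes\F$ is generated by vectors $x\in\sg$ and $\psi_{\pm\alpha}$, $\alpha>0$, with fields
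\[
\sum_nx(n)z^{-n-1},\qquad\sum_n\psi_\alpha(n)z^{-n-1},\qquad\sum_n\psi_{-\alpha}(n)z^{-n}.
\]
A $C$-module is the same thing as a smooth representation of the commutation relations of these modes. Let $\sq\in C$ be given by the same formula as $\bar Q$, with normally ordered products. Then $Q=\sq_{(0)}$ has square zero, and $\Wg=H^0(C,Q)$ by definition. For $x\in\sg$ put
\[
\hat x=x+\sum_{\beta,\gamma>0}([x,J_\beta]|J_{-\gamma})\,\no{\psi_\gamma\psi_{-\beta}}.
\]

At every level $C$ has a M\"obius structure $L_{-1},L_0^{\rm old},L_1^{\rm old}$ for which $x,\psi_\alpha,\psi_{-\alpha}$ are quasi-primary of weights $1,1,0$. As usual we replace it by
\[
L_{-1},\qquad L_0=L_0^{\rm old}-(\widehat{\srho\che})_{(0)},\qquad L_1=L_1^{\rm old}-2(\widehat{\srho\che})_{(1)}.
\]
The $L_0$-eigenvalue of $v$ is its \emph{conformal weight} $\Delta_v$, and we write $Y(v,z)=\sum_nv_nz^{-n-\Delta_v}$. For $x\in\sg_j$ we have $\Delta_x=\Delta_{\hat x}=1-j$, while $\Delta_{\psi_x}$ is $1-j$ if $j>0$ and $-j$ if $j<0$. The operator $L_1$ lowers the old weight, so it is locally nilpotent. Moreover,
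\begin{align}\label{eq:L1}
L_1x=-2k(\srho\che|x)\vac,\qquad L_1\psi_x=0,\qquad L_1\sq=0.
\end{align}
For the last equality, note that $L_1(\sq-\psi_f)$ has old weight $0$, $\sh$-weight $0$ and degree $1$, and no nonzero vector has these properties. Since $\Delta_{\sq}=1$, the operator $Q=\sq_0$ commutes with $L_{-1},L_0,L_1$, which therefore act on $\Wg$.

\subsection{Generators of $\Wg$}\label{sub:gen}
The facts in this subsection are taken from \cite[Section 15.2]{FB} and \cite[Sections 2 and 4]{KW}, and hold for all $k$. Put $\fa=\fa'\oplus\fa''\subset C$, where
\[
\fa'=\{\hat x+\psi_y;\ x,y\in\sn_+\},\qquad
\fa''=\{\hat x+\psi_y;\ x\in\sbo_-,\ y\in\sn_-\}.
\]
All conformal weights in $\fa''$ are at least $1$. Within $\fa'$, and within $\fa''$, the operator products are
\begin{equation}\label{eq:OPE}
\begin{gathered}
\hat x(z)\hat y(w)\sim\frac{(k+h\che)(x|y)}{(z-w)^2}+\frac{\widehat{[x,y]}(w)}{z-w},\\
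\hat x(z)\psi_y(w)\sim\frac{\psi_{[x,y]}(w)}{z-w},\qquad
\psi_x(z)\psi_y(w)\sim0.
\end{gathered}
\end{equation}
For $v\in C$ and $a\in\fa''$ of the same conformal weight, write $v\equiv a$ if $v-a$ is a linear combination of monomials of that weight of the form
\begin{align}\label{eq:monomial}
a^1_{(-m_1-1)}\cdots a^r_{(-m_r-1)}\vac,\qquad a^s\in\fa'',\quad m_s\ge0,\quad r+\textstyle\sum_sm_s\ge2 .
\end{align}
In words, $v$ equals $a$ up to products and derivatives of elements of $\fa''$.

Define a differential $d$ on $\fa$ by
\[
d\psi_x=\hat x,\quad d\hat x=0\quad\text{on }\fa';\qquad
d\hat x=\psi_{[f,x]},\quad d\psi_y=0\quad\text{on }\fa''.
\]
It is the linear part of $Q$:
\begin{align}\label{eq:linear}
Qa\in da+\C\vac\quad(a\in\fa'),\qquad Qa\equiv da\quad(a\in\fa'').
\end{align}
More precisely, $Q\psi_x=\hat x+\chi(x)\vac$ and $Q\hat x=0$ for $x\in\sn_+$. By \eqref{eq:gf}, the cohomology of $(\fa,d)$ has the basis $\hat P_1,\dots,\hat P_l$, where $P_1,\dots,P_l$ is a homogeneous basis of $\sg^f$.

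\begin{Th}[{\cite{FF,dBT}; see \cite[Section 15.2]{FB}, \cite[Theorem 4.1]{KW}}]\label{Th:gen}
There are $Q$-cocycles $W^1,\dots,W^l\in C$ of degree $0$ with $W^i\equiv\hat P_i$.
\end{Th}

\subsection{The Functors $H^\bullet$ and $H^\bullet_\pm$}
Let $M$ be a smooth $\g$-module of level $k$. Letting $x(n)$ act as $xt^n$ makes $M\otimes\F$ a $C$-module, and $H^\bullet_+(M)$ is its $Q$-cohomology.

The ``$-$'' reduction uses the shifted modes
\begin{equation}\label{eq:shift}
\begin{aligned}
x[n]&=x_n-k(\srho\che|x)\delta_{n,0}=x(n-j)-k(\srho\che|x)\delta_{n,0},\\
\psi_x[n]&=(\psi_x)_n=\psi_x(n-j)
\end{aligned}
\qquad(x\in\sg_j).
\end{equation}
They obey the same commutation relations as $x(n)$ and $\psi_x(n)$. Let $\Lambda$ be the simple Clifford module generated by a vector $\one$, of degree and energy $0$, that is killed by $\psi_x[n]$ for $n>0$ and by $\psi_x[0]$ for $x\in\sn_-$. The mode $\psi_x[n]$ lowers the energy by $n$. Each $\Lambda_n$ is finite-dimensional, and $\Lambda_0=\bigwedge\sn_+$.

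A \emph{positive energy module} is a level $k$ module $M=\bigoplus_{n\ge0}M_n$ over $\g'=\sg[t,t^{-1}]\oplus\C K$ with $(xt^m)M_n\subset M_{n-m}$. We allow $M_0=0$, and we put no condition on the $\sg$-modules $M_n$. Letting $x[n]$ act as $xt^n$ makes
\[
C(M)=M\otimes\Lambda
\]
a $C$-module, on which $v_n$ lowers the energy by $n$. Let $H^i(M)=\bigoplus_{n\ge0}H^i(M)_n$ be its $Q$-cohomology. This is a graded $\Wg$-module, and short exact sequences of positive energy modules give long exact sequences.

An object $M$ of $\BGG_k$ is a finite direct sum of positive energy modules, each graded by $-\Dg$ plus a constant. Let $M^\sharp$ be its twist by $xt^n\mapsto x^\sharp t^n$. The substitution $\psi_x[n]\mapsto\psi_{x^\sharp}(n)$ turns $C(M^\sharp)$ into the semi-infinite complex of $\sn_-[t,t^{-1}]$ that defines the ``$-$'' reduction and its $\Wg$-action in \cite{A07}.\footnote{The twist is written there as $x\mapsto-x^t$. Our extra factor $(-1)^j$ only adjusts the sign of the character. It does not affect the isomorphism class of $M^\sharp$ for a weight module $M$.} Thus
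\[
H^i_-(M)=H^i(M^\sharp).
\]

\subsection{Top Parts and the Modules $\bL(\gamma)$}
For a positive energy module $M$ we have $C(M)_0=\bar C(M_0)$. Given $v\in C$, expand $v_0$ in the modes \eqref{eq:shift} and move the positive modes to the right. This shows that $v_0$ acts on $C(M)_0$ by an element $o(v)\in\bar C$ independent of $M$. The element is unique, since $M_0$ may be $U(\sg)$. The factors in each term of $\sq_0$ supercommute, so $o(\sq)=\bar Q$ and $o(Qv)=[\bar Q,o(v)]$. By Theorem \ref{Th:Kostant} (i), $o$ induces a map $\zeta:\Wg\to\Cen$, and
\begin{align}\label{eq:top}
H^i(M)_0=\bar H^i(M_0),\quad\text{on which $v_0$ acts as $\zeta(v)$ for $v\in\Wg$.}
\end{align}

By definition $\bL(\gamma)$ is the simple graded $\Wg$-module whose lowest component is a line on which every $v_0$ acts by $\gamma(\zeta(v))$. This determines it up to isomorphism \cite{Zhu}. The labelling is that of \cite{A07}, where $\zeta$ is shown to identify the Zhu algebra of $\Wg$ with $\Cen$. We shall not need that fact.

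\subsection{Duality}
Let $X=\bigoplus_{n\ge0}X_n$ be a graded module over $C$ or $\Wg$. Its contragredient is $D(X)=\bigoplus_nX_n^*$, with the action
\begin{align}\label{eq:contra}
\langle v_n\xi,u\rangle=(-1)^{\Delta_v+p(v)p(\xi)}\langle\xi,(e^{L_1}v)_{-n}u\rangle,
\end{align}
where $p$ is the parity. This is a module by \cite[Theorem 5.2.1]{FHL}, whose proof needs no conformal vector and no finiteness of dimensions. Indeed, with $R(z)=e^{zL_1}(-z^{-2})^{L_0}$, formula \eqref{eq:contra} makes $Y(v,z)$ the supertranspose of $Y(R(z)v,z^{-1})$. The M\"obius relations give
\[
R(w)Y(u,z-w)=Y(R(z)u,z^{-1}-w^{-1})R(w),
\]
so the Jacobi identity on $D(X)$ is the transpose of the one on $X$. If all $X_n$ are finite-dimensional, then $D(D(X))=X$.

For a positive energy module $M$, let $M\che=\bigoplus_nM_n^*$, with $xt^n$ acting by the transpose of $\theta(x)t^{-n}$. This is again a positive energy module. For a $\sg$-module $E$ define $E\che=E^*$ in the same way. Put $N=\dim\sn_+$.

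\begin{Pro}\label{Pro:dual}
For every positive energy module $M$ there is an isomorphism of graded $\Wg$-modules $D(H^i(M))\cong H^{-N-i}(M\che)$.
\end{Pro}

\begin{proof}
By \eqref{eq:L1}, \eqref{eq:shift} and \eqref{eq:contra}, $x[n]$ acts on $D(C(M))$ as the transpose of $\theta(x)[-n]$. Up to signs, $\psi_x[n]$ and $Q$ act as the transposes of $\psi_x[-n]$ and $Q$. Since each $\Lambda_n$ is finite-dimensional, $D(C(M))=M\che\otimes D(\Lambda)$.

The functional dual to $\prod_{\alpha>0}\psi_\alpha[0]\one$ is killed by the modes that kill $\one$. This gives a map of Clifford modules $\Lambda\to D(\Lambda)$, which is injective by simplicity and surjective by comparison of dimensions. It pairs degree $i$ with degree $-N-i$. We obtain a bijection $C(M\che)\to D(C(M))$ that commutes with the generating modes, and hence with all of $C$. Now take cohomology, using that $V\mapsto V^*$ is exact on all vector spaces.
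\end{proof}

\section{Images of Induced and Coinduced Modules}\label{sec:ind}

Throughout this section $E$ is an arbitrary $\sg$-module. Put
\[
\Ind E=U(\g')\otimes_{U(\sg[t]\oplus\C K)}E,\qquad
\Coind E=\bigoplus_{n\ge0}\Hom_{\sg[t^{-1}]\oplus\C K}(U(\g'),E)_n,
\]
where $K$ acts on $E$ by $k$ and the nonzero powers of $t$ act by zero. Explicitly, let $A_n^\pm$ be the span of the monomials of $t$-degree $\pm n$ in $U(t^{\pm1}\sg[t^{\pm1}])$. These are finite-dimensional $\sg$-modules, and
\begin{align}\label{eq:pieces}
(\Ind E)_n=A_n^-\otimes E,\qquad(\Coind E)_n=\Hom_{\C}(A_n^+,E).
\end{align}
The functors $\Ind$ and $\Coind$ are the left and right adjoints of $M\mapsto M_0$. So every positive energy module $M$ comes with maps
\begin{align}\label{eq:maps}
\Ind M_0\xrightarrow{\ \pi\ }M\xrightarrow{\ \iota\ }\Coind M_0
\end{align}
that are the identity in energy $0$.

\subsection{Induced Modules}
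Let $\mathsf S$ be the polynomial ring on the symbols $W^i_{-n}$, $1\le i\le l$, $n\ge1$, and fix an ordering of these symbols. Applying ordered monomials in the operators $W^i_{-n}$ to vectors of energy $0$ defines a map
\[
\phi:\mathsf S\otimes\bar C(E)\longrightarrow C(\Ind E).
\]
The $W^i$ are even cocycles, so $\phi$ is a cochain map for the differential $1\otimes\bar Q$.

\begin{Th}\label{Th:ind}
The map $\phi$ induces isomorphisms $\mathsf S\otimes\bar H^i(E)\cong H^i(\Ind E)$. In particular $H^i(\Ind E)$ is generated over $\Wg$ by its component of energy $0$.
\end{Th}

\begin{proof}
Put $X=C(\Ind E)$, so that $X_0=\bar C(E)$. We regard $\fa_{<0}=\fa\otimes t^{-1}\C[t^{-1}]$ as the space of negative modes $a_{-n}$. It is a complex under $d$.

\emph{Step 1: a basis.} Choose homogeneous bases of $\fa'$ and $\fa''$ consisting of vectors $\hat x$ and $\psi_y$. Arrange their negative modes in a sequence, with those of $\fa'$ on the left. Applying ordered monomials to $X_0$ gives a linear map
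\begin{align}\label{eq:PBW}
S(\fa_{<0})\otimes X_0\longrightarrow X.
\end{align}
To see that it is bijective, filter $X=U(t^{-1}\sg[t^{-1}])\otimes E\otimes\Lambda$ by the PBW filtration of the first factor. The operator $\hat x_{-n}-xt^{-n}$ acts only on $\Lambda$, so $\hat x_{-n}$ becomes multiplication by $xt^{-n}$ on the associated graded space. And $\Lambda$ is freely generated from $\Lambda_0$ by the anticommuting modes $\psi_y[-n]$, $n\ge1$.

\emph{Step 2: a filtration.} Give every negative mode of $\fa'$ the \emph{order} $1$. Give every mode $a_n$, $n\in\Z$, of $a\in\fa''$ the order $2\Delta_a-1$, which is positive. Let $F_pX$ be the span of the ordered monomials in \eqref{eq:PBW} of total order at most $p$, applied to $X_0$. Let $X''$ be the image of $S(\fa''_{<0})\otimes X_0$, with the induced filtration.

By \eqref{eq:OPE}, the bracket of two modes of $\fa''$ of orders $p_1$ and $p_2$ is a mode of order $p_1+p_2-1$ plus a scalar. Also, a mode $a_n$ with $n\ge0$ maps $X_0$ into $X_0$. Induction on $p$ therefore gives the following: any product of modes of $\fa''$ of total order $p$ maps $X_0$ into $F_pX''$, and its factors supercommute modulo $F_{p-1}X''$. (A non-negative mode is moved to the right and absorbed into $X_0$, which lowers the total order.)

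A mode of a monomial \eqref{eq:monomial} of conformal weight $\Delta$ acts on each vector as a finite sum of products of modes of $a^1,\dots,a^r$. These products have total order
\[
\textstyle\sum_s(2\Delta_{a^s}-1)=2\Delta-2\sum_sm_s-r\le2\Delta-2.
\]
Hence, for $v$ and $a$ of conformal weight $\Delta$,
\begin{align}\label{eq:lower}
v\equiv a\quad\Longrightarrow\quad(v_n-a_n)F_pX''\subset F_{p+2\Delta-2}X''.
\end{align}
That is, $v_n$ and $a_n$ induce the same operator of order $2\Delta-1$ on $\gr X''$.

\emph{Step 3: the graded complex.} Apply $Q$ to a vector $a^1_{-n_1}\cdots a^r_{-n_r}c$ of the form \eqref{eq:PBW} by the Leibniz rule, using $[Q,a_{-n}]=(Qa)_{-n}$ and $Qc=\bar Qc$. By \eqref{eq:linear}, a factor $a_{-n}$ from $\fa'$ is replaced by exactly $(da)_{-n}$, because $n\ne0$. Rearranging the factors from $\fa'$ produces only shorter products of such factors, by \eqref{eq:OPE}. By \eqref{eq:linear} and \eqref{eq:lower}, a factor $a_{-n}$ from $\fa''$ is replaced by $(da)_{-n}$ up to terms of lower order. So $Q$ preserves the filtration, and
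\[
\gr X=(S(\fa_{<0}),d)\otimes(\bar C(E),\bar Q)
\]
as complexes.

Filter $\mathsf S\otimes\bar C(E)$ by giving $W^i_{-n}$ the order $2\Delta_{W^i}-1$. By Theorem \ref{Th:gen} and \eqref{eq:lower}, $\phi$ preserves the filtrations, and $\gr\phi$ is induced by $W^i_{-n}\mapsto(\hat P_i)_{-n}$. The elements $(\hat P_i)_{-n}$ form a basis of the cohomology of $\fa_{<0}$. Over $\C$, cohomology commutes with tensor products and symmetric powers, so $\gr\phi$ is a quasi-isomorphism. Both filtrations are exhaustive and vanish for $p<0$. Hence $\phi$ is a quasi-isomorphism.
\end{proof}

\subsection{Coinduced Modules}

\begin{Th}\label{Th:coind}
Every nonzero graded $\Wg$-submodule of $H^i(\Coind E)$ has a nonzero component of energy $0$. In particular, $H^i(\Coind E)=0$ if $\bar H^i(E)=0$.
\end{Th}

\begin{proof}
Consider the map $\pi:\Ind(E\che)\to(\Coind E)\che$. The anti-involution $xt^m\mapsto\theta(x)t^{-m}$ identifies $A_n^-$ with $A_n^+$. In energy $n$, $\pi$ is then the canonical map
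\[
A_n^+\otimes E^*\longrightarrow\Hom_\C(A_n^+,E)^*,
\]
which is bijective because $A_n^+$ is finite-dimensional. So Proposition \ref{Pro:dual} gives
\[
D(H^i(\Coind E))\cong H^{-N-i}(\Ind(E\che)).
\]
By Theorem \ref{Th:ind} this module is generated in energy $0$. If $X\subset H^i(\Coind E)$ is a graded submodule with $X_0=0$, then $X^\perp$ is a submodule containing all vectors of energy $0$. Thus $X^\perp$ is everything, and $X=0$. The last assertion follows from \eqref{eq:top}.
\end{proof}

\section{Proof of Main Theorem \ref{Main1}}\label{sec:minus}

\subsection{Vanishing of Cohomology}
Let $\cP$ be the category of positive energy modules on which $\sh$ acts semisimply and $U(\sn_-)$ acts locally finitely. Equivalently, each $(M_n)^\sharp$ is a union of submodules in $\BGG(\sg)$. This category is closed under graded subquotients. By \eqref{eq:pieces}, if it contains $M$ then it contains $\Ind M_0$ and $\Coind M_0$. For $M\in\BGG_k$, the module $M^\sharp$ is a finite direct sum of objects of $\cP$.

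\begin{Th}\label{Th:vanishing}
We have $H^i(M)=0$ for all $M\in\cP$ and $i\ne0$. Consequently $H^0$ is exact on $\cP$, and $H^i_-$ vanishes on $\BGG_k$ for $i\ne0$.
\end{Th}

\begin{proof}
By Corollary \ref{Co:finite} (i) and Theorems \ref{Th:ind} and \ref{Th:coind}, the assertion holds for $\Ind M_0$ and $\Coind M_0$.

We show by induction on $n$ that $H^i(M)_n=0$ for all $M\in\cP$ and $i\neq0$. For $n<0$ there is nothing to prove. If $X\in\cP$ has $X_0=0$, we may lower its energies by one, and the induction hypothesis gives $H^i(X)_n=0$ for $i\ne0$. This applies to the kernels and cokernels of the maps $\pi$ and $\iota$ in \eqref{eq:maps}. For $i>0$, the exact sequences
\begin{gather*}
H^i(\Ind M_0)\to H^i(\im\pi)\to H^{i+1}(\ker\pi),\\
H^i(\im\pi)\to H^i(M)\to H^i(\coker\pi)
\end{gather*}
give $H^i(\im\pi)_n=0$ and then $H^i(M)_n=0$. For $i<0$, use instead
\begin{gather*}
H^{i-1}(\coker\iota)\to H^i(\im\iota)\to H^i(\Coind M_0),\\
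H^i(\ker\iota)\to H^i(M)\to H^i(\im\iota).
\end{gather*}
This completes the induction.
\end{proof}

\subsection{Images of Simple Modules}

\begin{Th}\label{Th:simple}
If $\slam$ is anti-dominant, then $H^0_-(L(\lam))$ is isomorphic to both $\bL(\gamma_{-w_0\slam})$ and $D(\bL(\gamma_{\slam}))$. Otherwise it is zero.
\end{Th}

\begin{proof}
Put $M=L(\lam)^\sharp$, with $M_0=\bar L(\slam)^\sharp$, and put $X=H^0(M)$. Since $M$ is simple, $\pi$ is surjective and $\iota$ is injective. By exactness we get
\[
H^0(\Ind M_0)\twoheadrightarrow X\hookrightarrow H^0(\Coind M_0).
\]
By Theorem \ref{Th:ind}, $X$ is generated by $X_0$. By Theorem \ref{Th:coind}, every nonzero graded submodule of $X$ meets $X_0$. By \eqref{eq:top} and Corollary \ref{Co:finite} (ii), $X_0$ is a line if $\slam$ is anti-dominant and is zero otherwise. So $X$ is a simple graded module in the first case and zero in the second.

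It remains to read off the highest weight in the first case. The $\sg$-module $M_0$ has lowest weight $-\slam$, so $X\cong\bL(\gamma_{-w_0\slam})$ by \eqref{eq:top}. Each $X_n$ is finite-dimensional by Theorem \ref{Th:ind}, so $D(X)\cong H^{-N}(M\che)$ is simple as well. Now $(M\che)_0$ is the dual of $\bar L(\slam)$, with $x$ acting by the transpose of $\theta(x)^\sharp=x^t$. Hence $\Cen$ acts on it by $\gamma_{\slam}$. By \eqref{eq:top} again, $D(X)\cong\bL(\gamma_{\slam})$, that is, $X\cong D(\bL(\gamma_{\slam}))$.
\end{proof}

Main Theorem \ref{Main1} is proved.

\begin{Rem}
By Theorem \ref{Th:ind}, $H^0_-(M(\mu))$ has graded dimension $\prod_{n\ge1}(1-q^n)^{-l}$. The character formula of \cite{A07} follows by exactness, as it does there. If $\slam$ is anti-dominant and $\ch L(\lam)=\sum_\mu c_\mu\ch M(\mu)$, then the graded dimension of $\bL(\gamma_{\slam})$ is $\sum_\mu c_\mu q^{\langle\lam-\mu,\Dg\rangle}\prod_{n\ge1}(1-q^n)^{-l}$.
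\end{Rem}

\section{Proof of Main Theorem \ref{Main2}}\label{sec:plus}

Let $\Phi_+$ be the set of positive roots of $\g$. By a \emph{positive system} we mean a translate of $\Phi_+$ under the affine Weyl group. Put
\[
\Sigma=\{-\beta+n\delta;\ \beta\text{ a positive root of }\sg,\ 1\le n<\height\beta\},\qquad r=|\Sigma|.
\]
The vector $\prod_{-\beta+n\delta\in\Sigma}\psi_\beta(-n)\vac$ of $\F$ is killed by the modes that kill $\one$. So we may identify the Clifford modules $\Lambda$ and $\F$, with $\Lambda^i=\F^{i-r}$.

\subsection{Twisting by One Root}
We use the twisting functor of S.~Arkhipov \cite{Ark} for a single reflection. Let $\alpha$ be a real root, with $\mathfrak{sl}_2$-triple $\mathsf e,\alpha\che,\mathsf f$. As $\ad\mathsf f$ is locally nilpotent, $U(\g)$ can be localized at the powers of $\mathsf f$, and
\begin{align}\label{eq:Ore}
\mathsf f^{-n}u=\sum_{j\ge0}\binom{-n}{j}(\ad\mathsf f)^j(u)\,\mathsf f^{-n-j}\qquad(u\in U(\g)).
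\end{align}

\begin{Lem}\label{Lem:twist}
Let $\alpha\in\Sigma$ be a simple root of a positive system $P$. Let $M$ be a level $k$ highest weight module with respect to $P$, whose highest weight $\mu$ satisfies $\langle\mu,\alpha\che\rangle\notin\Z$. Then $M$ embeds in $M[\mathsf f^{-1}]$, and $TM=M[\mathsf f^{-1}]/M$ has the following properties.
\begin{enumerate}
\item[(i)] It is a highest weight module with respect to $s_\alpha P$, of highest weight $\mu+\alpha$. It is simple if $M$ is.
\item[(ii)] $H^i_+(TM)\cong H^{i+1}_+(M)$ as $\Wg$-modules.
\end{enumerate}
\end{Lem}

\begin{proof}
On $M$ the operator $\mathsf e$ is locally nilpotent and $\alpha\che$ has no integer eigenvalue. So $M$ is a direct sum of simple Verma modules of $\mathfrak{sl}_2$. With $V=\ker(\mathsf e|_M)$, it follows that $\mathsf f$ is injective and
\[
M=\bigoplus_{n\ge0}\mathsf f^nV,\qquad TM=\bigoplus_{n\ge1}\mathsf f^{-n}V.
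\]

(i) If $v\in V$ has $\alpha\che$-weight $c$, then $\mathsf e\,\mathsf f^{-n}v=-n(c+n+1)\mathsf f^{-n-1}v$, and the coefficient is nonzero for $n\ge1$. So the submodule of $TM$ generated by $\mathsf f^{-1}v$ contains every $\mathsf f^{-n}v$. By \eqref{eq:Ore} it is all of $TM$ whenever $v$ generates $M$.

If $v$ is the highest weight vector, then $\mathsf f^{-1}v\in TM$ is killed by $\mathsf f$. It is also killed by $\g_\eta$ for $\eta\in P\setminus\{\alpha\}$, since $\mu+\alpha+\eta$ is not a weight of $M[\mathsf f^{-1}]$. This proves the first claim. A nonzero submodule of $TM$ contains a nonzero weight vector killed by $\mathsf f$, which has the form $\mathsf f^{-1}v$ with $v\in V$. If $M$ is simple, then $v$ generates $M$, and the second claim follows.

(ii) The module $M[\mathsf f^{-1}]$ is smooth, again by its weights. Write $\alpha=-\beta+n\delta$ and take $\mathsf f=J_\beta t^{-n}$. Since $\height\beta>1$, we have $Q\psi_\beta=\hat J_\beta$. So on $M[\mathsf f^{-1}]\otimes\F$,
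\[
[Q,\psi_\beta(-n)]=\mathsf f\otimes1+1\otimes B.
\]
Here $B$ lowers the energy of $\F=\Lambda$ by $\height\beta-n>0$, and hence is locally nilpotent. The right side is therefore invertible. A complex with an invertible null-homotopic endomorphism is acyclic, so $H^\bullet_+(M[\mathsf f^{-1}])=0$. The long exact sequence gives (ii).
\end{proof}

\subsection{Comparison of the Two Reductions}

\begin{Pro}\label{Pro:compare}
Let $M\in\BGG_k$ be a highest weight module whose highest weight $\lam$ satisfies \eqref{eq:cond}. There is a highest weight module $M^\dagger\in\BGG_k$, simple if $M$ is, such that $H^i_+(M)\cong H^i_-(M^\dagger)$ for all $i$. Its highest weight restricts on $\sh$ to $-\nu$, where
\[
\nu=\slam-(k+h\che)\srho\che+2\srho .
\]
\end{Pro}

\begin{proof}
Following \eqref{eq:shift}, define an automorphism $\tau$ of $\g$ by
\[
\tau(x^\sharp t^n)=xt^{n-j}-(\srho\che|x)\delta_{n,0}K\quad(x\in\sg_j),\qquad
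\tau(K)=K,\qquad\tau(\Dg)=\Dg+\srho\che.
\]
It carries the positive root spaces to those of $P_\tau=(\Phi_+\setminus\Sigma)\cup(-\Sigma)$. A positive system $P\ne P_\tau$ has a simple root outside $P_\tau$, and reflection in it removes just that root from $P\setminus P_\tau$. So we can pass from $\Phi_+$ to $P_\tau$ by $r$ such reflections, using each root of $\Sigma$ once.

Condition \eqref{eq:cond} is unchanged when roots are added to $\lam$, so Lemma \ref{Lem:twist} applies at every step. We obtain a highest weight module $\widetilde M$ with respect to $P_\tau$, of highest weight $\lam+\sum_{\alpha\in\Sigma}\alpha$, with $H^i_+(M)\cong H^{i-r}_+(\widetilde M)$. It is simple if $M$ is.

Let $M^\dagger$ be the pullback of $\widetilde M$ by $\tau$. By construction $C((M^\dagger)^\sharp)=\widetilde M\otimes\F$ as $C$-modules. As $\Lambda^i=\F^{i-r}$, we get $H^i_-(M^\dagger)=H^{i-r}_+(\widetilde M)$. The highest weight of $M^\dagger$ restricts on $\sh$ to the negative of
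\begin{align}\label{eq:nu}
\slam-k\srho\che-\sum_{\beta>0}(\height\beta-1)\beta .
\end{align}
This expression equals $\nu$, because $\sum_{\beta>0}(\srho\che|\beta)\beta=h\che\srho\che$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main2}]
(i) For highest weight modules, combine Proposition \ref{Pro:compare} with Theorem \ref{Th:vanishing}. A general $M$ is the union of its finitely generated submodules. Each of these has a finite filtration whose quotients are highest weight modules, and their highest weights satisfy \eqref{eq:cond}. Since cohomology commutes with direct limits, (i) follows.

(ii) For each positive root $\beta$ of $\sg$, condition \eqref{eq:cond} with $n=\height\beta$ says that $\langle\slam-k\srho\che,\beta\che\rangle\notin\Z$. By \eqref{eq:nu} we also have $\langle\nu,\beta\che\rangle\notin\Z$, so $-\nu$ is anti-dominant. Proposition \ref{Pro:compare} and Theorem \ref{Th:simple} now give
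\[
H^0_+(L(\lam))\cong\bL(\gamma_{w_0\nu})=\bL(\gamma_{\nu-2\srho})=\bL(\gamma_{\slam-(k+h\che)\srho\che}).\qedhere
\]
\end{proof}

\end{document}
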